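# A short proof of the Eldan–Gross decomposition of mean-field Gibbs measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eldan and Gross proved that a Gibbs measure on $\{-1,1\}^n$ whose Hamiltonian $f$ has low gradient complexity is a mixture of small tilts of itself. Most of these tilts are close to product measures, and their means nearly solve $a=\tanh\nabla f(a)$. We give a short, self-contained proof that uses only conditional expectations and the inequalities of Jensen, Cauchy–Schwarz and Markov. The mixture is explicit: take a sample, flip each bit independently with probability slightly below $1/2$, and condition on the result. The proof also improves the factor $5000L_1L_2^{3/4}$ in their error bound to $8L_2^{2/3}$.

## 1. The theorem

### Notation

Let $\mathcal C=\{-1,1\}^n$ and $f:\mathcal C\to\mathbb R$. The Gibbs measure $\nu$ and its *tilts* $\nu_\theta$, for $\theta\in\mathbb R^n$, are the probability measures
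$$\nu(x)\propto e^{f(x)},\qquad \nu_\theta(x)\propto e^{f(x)+\langle\theta,x\rangle}.$$
Write $a_\theta$ for the mean of $\nu_\theta$. For $a\in[-1,1]^n$, write $\xi_a$ for the product measure on $\mathcal C$ with mean $a$. The distance $W_1$ between two laws on $\mathcal C$ is the minimum of $\frac12\mathbb E\|X-Z\|_1$ over their couplings $(X,Z)$.

The discrete gradient $\nabla f$ has coordinates
$$\partial_if(x)=\tfrac12\big(f(x^{i\to1})-f(x^{i\to-1})\big),$$
where $x^{i\to\pm1}$ is $x$ with its $i$th coordinate set to $\pm1$. Note that $\partial_if(x)$ does not depend on $x_i$. As in [EG], the gradient is extended multilinearly to $[-1,1]^n$, which means that $\nabla f(a)=\int\nabla f\,d\xi_a$. The functions $\tanh$ and $\operatorname{sign}$ act on vectors coordinatewise. The error in the mean-field equation is
$$R(a)=\|a-\tanh\nabla f(a)\|_1 .$$

Let $\Gamma$ be a standard Gaussian vector in $\mathbb R^n$, and set
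$$D=\mathbb E\max_{v\in\nabla f(\mathcal C)\cup\{0\}}\langle v,\Gamma\rangle,\qquad \alpha=(D/n)^{1/4},$$
$$L_1=\max\Big\{1,\ \max_{x\in\mathcal C}\|\nabla f(x)\|_\infty\Big\},\qquad 
L_2=\max\Big\{1,\ \max_{x\ne y\in\mathcal C}\frac{\|\nabla f(x)-\nabla f(y)\|_1}{\|x-y\|_1}\Big\}.$$
We assume $D>0$. Otherwise $f$ is constant, $\nu=\xi_0$ and $R(0)=0$.

Following [EG], call $\nu$ a *$(\rho,\delta,\varepsilon)$-tilt-mixture* if there is a probability measure $m$ supported on $\{\|\theta\|_2\le\varepsilon\sqrt n\}\cap[-\frac14,\frac14]^n$ such that:

1. $\nu=\int\nu_\theta\,dm(\theta)$;
2. with $m$-probability greater than $1-\delta$, the tilt $\nu_\theta$ is within $W_1$-distance $\delta n$ of a product measure;
3. $\rho$ is the law of $a_\theta$ under $m$.

The Main Structural Theorem of Eldan and Gross is the following.

**Theorem A** ([EG, Theorem 9]). *The measure $\nu$ is a $(\rho,\,3\alpha,\,L_2^{3/4}\alpha)$-tilt-mixture for some $\rho$ satisfying*
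$$\rho\big\{a:\ R(a)\le5000\,L_1L_2^{3/4}\alpha n\big\}\ge1-3\alpha .$$
*In particular, if $D=o(n)$, then this probability is $1-o(1)$ and $W_1\big(\nu,\int\xi_a\,d\rho(a)\big)=o(n)$.*

We prove a stronger statement.

**Theorem B.** *Let $t=\min\{\frac14,\ L_2^{2/3}\alpha\}$. There is a probability measure $m$ on $\{-t,t\}^n$ such that $\nu=\int\nu_\theta\,dm(\theta)$ and, with $m$-probability at least $1-2\alpha$,*
$$W_1(\nu_\theta,\xi_{a_\theta})\le\alpha n\qquad\text{and}\qquad R(a_\theta)\le 8L_2^{2/3}\alpha n .$$

Theorem B contains Theorem A, because every $\theta\in\{-t,t\}^n$ satisfies $\|\theta\|_\infty\le\frac14$ and $\|\theta\|_2=t\sqrt n\le L_2^{3/4}\alpha\sqrt n$. For the last sentence of Theorem A, mix the optimal couplings over $\theta$ and use $W_1\le n$ on the exceptional set. This gives $W_1(\nu,\int\xi_a\,d\rho)\le\alpha n+2\alpha n$.

### Previous work

Low gradient complexity was introduced by Chatterjee and Dembo [CD]. Eldan [E] introduced the Gaussian-width parameter $D$ and proved a decomposition into small tilts that are close to product measures. His construction comes from stochastic control. It follows a Brownian motion in the solid cube, with an entropy-minimizing drift that steers it to the law $\nu$.

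The proof of Theorem A in [EG] builds on that construction, importing Propositions 17 and 18 and Lemmas 16 and 24 of [E]. It also needs the inequality
$$|\tanh\mathbb EZ-\mathbb E\tanh Z|\le20L\,\mathbb E|\tanh Z-\mathbb E\tanh Z|\qquad(|Z|\le L,\ L\ge1).\tag{1}$$
This is proved by a reduction to extremal measures followed by a long case analysis, and it is the source of the factor $L_1$.

The simplest earlier route to a result of this kind that I know is Austin's [Aus]. It uses a covering of the set of gradients, a version of Han's inequality and Marton's transportation inequality. It works on general product spaces and includes an approximate fixed-point equation. However, its components are $\nu$ conditioned on the cells of a partition, so it does not give the tilts required in Theorem A.

Two other simplifications concern neighbouring statements. Augeri [Aug] obtained dimension-free mean-field bounds for the free energy by transportation methods. El Alaoui and Montanari [EM] used a Gaussian observation channel to reprove a different decomposition theorem of Eldan, which controls covariance matrices and entropy. I know of no earlier proof of the full Theorem A other than the original one.

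### What is new

The main contribution is the proof, which is given in full in Section 2 and uses no result from the papers above. The stochastic process is replaced by one observation through a binary symmetric channel, analysed by the single computation (7). Inequality (1), and the lemma of [E] comparing tilted and untilted variances, are replaced by the fact that $\tanh$ is increasing and $1$-Lipschitz. No entropy inequality, covering argument or truncation is needed.

As by-products, $m$ is explicit and finitely supported, $L_1$ disappears, and the exponent of $L_2$ drops from $3/4$ to $2/3$.

## 2. The proof

Everything is controlled by the covariance between the spins and the gradient. Define
$$h_\theta=\int\nabla f\,d\nu_\theta,\qquad C(\theta)=\int\langle\nabla f(x)-h_\theta,\ x\rangle\,d\nu_\theta(x).$$
Lemma 1 shows that a tilt with small $C(\theta)$ has both properties we want. Lemma 2 gives a decomposition in which $C(\theta)$ is small on average.

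**Lemma 1.** *For every $\theta\in\mathbb R^n$ we have $C(\theta)\ge0$,*
$$W_1(\nu_\theta,\xi_{a_\theta})\le\tfrac12\sqrt{nC(\theta)},\qquad\text{and}\qquad R(a_\theta)\le(1+L_2)\sqrt{nC(\theta)}+\|\theta\|_1 .$$

*Proof.* Write $a,h,C$ for $a_\theta,h_\theta,C(\theta)$. Let $X\sim\nu_\theta$, and put
$$T=\tanh(\nabla f(X)+\theta),\qquad b=\tanh(h+\theta).$$
Given the other coordinates, the law of $X_i$ is proportional to $e^{x_i(\partial_if(X)+\theta_i)}$. Hence
$$\mathbb E[X_i\mid X_j,\ j\ne i]=T_i,\tag{2}$$
and in particular $\mathbb ET=a$.

Since $\partial_if(X)$ does not depend on $X_i$, (2) gives $C=\mathbb E\langle\nabla f(X)-h,\,T\rangle$. We may subtract the constant $b$ from $T$ here, because $\nabla f(X)-h$ has mean zero. As $\tanh$ is increasing and $1$-Lipschitz, $(v-w)(\tanh v-\tanh w)\ge(\tanh v-\tanh w)^2$ for all real $v,w$. Therefore
$$C=\mathbb E\langle\nabla f(X)-h,\ T-b\rangle\ \ge\ \mathbb E\|T-b\|_2^2=\mathbb E\|T-a\|_2^2+\|a-b\|_2^2 .$$
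So $C\ge0$, and by Cauchy–Schwarz,
$$\mathbb E\|T-a\|_1\le\sqrt{nC},\qquad\|a-b\|_1\le\sqrt{nC}.\tag{3}$$

Now couple $X\sim\nu_\theta$ with $Z\sim\xi_a$, one coordinate at a time. Let $p_i=p_i(X_1,\dots,X_{i-1})$ be the conditional mean of $X_i$ under $\nu_\theta$, given the earlier coordinates. Take independent $U_1,\dots,U_n$ uniform on $[-1,1]$, and set successively
$$X_i=\operatorname{sign}(p_i-U_i),\qquad Z_i=\operatorname{sign}(a_i-U_i).$$
These vectors have the required laws, and $\mathbb E|X_i-Z_i|=\mathbb E|p_i-a_i|$. By (2), $p_i=\mathbb E[T_i\mid X_1,\dots,X_{i-1}]$. Jensen's inequality and (3) now give
$$\mathbb E\|X-Z\|_1\le\mathbb E\|T-a\|_1\le\sqrt{nC},\tag{4}$$
which is the bound on $W_1$.

The same coupling gives
$$\|h-\nabla f(a)\|_1=\big\|\mathbb E[\nabla f(X)-\nabla f(Z)]\big\|_1\le L_2\sqrt{nC}.$$
Using (3) and the Lipschitz property of $\tanh$ once more,
$$R(a)\le\|a-b\|_1+\|h+\theta-\nabla f(a)\|_1\le(1+L_2)\sqrt{nC}+\|\theta\|_1.\qquad\blacksquare$$

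**Lemma 2.** *For every $0<t\le\frac14$ there is a probability measure $m$ on $\{-t,t\}^n$ with*
$$\nu=\int\nu_\theta\,dm(\theta)\qquad\text{and}\qquad\int C(\theta)\,dm(\theta)\le\frac{2D}{t}.$$

*Proof.* Put $s=\tanh t$, and choose $u>0$ with $\mathbb P(|\Gamma_1|\le u)=s$. Let $X\sim\nu$ be independent of $\Gamma$, and let
$$Y=\operatorname{sign}(uX+\Gamma).$$
Given $X$, the coordinates of $Y$ are independent and $\mathbb E[Y\mid X]=sX$. Thus
$$\mathbb P(Y=y\mid X=x)=\prod_{i=1}^n\frac{1+sx_iy_i}{2}=\frac{e^{t\langle x,y\rangle}}{(2\cosh t)^n}.\tag{5}$$
By Bayes' rule, the law of $X$ given $Y$ is $\nu_{tY}$. So the law $m$ of $tY$ satisfies $\nu=\int\nu_\theta\,dm$.

Next we check that
$$\mathbb E[\Gamma\mid X,Y]=\kappa\,(Y-sX),\qquad\text{where }\ \kappa=\frac{\mathbb E[\Gamma_1\mid\Gamma_1>u]}{1+s}.\tag{6}$$
The $i$th coordinate of each side is an odd function of $(X_i,Y_i)$ alone, so we may assume $X_i=-1$. Then $Y_i=1$ means $\Gamma_i>u$, and in this case the two sides agree by the definition of $\kappa$. Both sides have mean zero given $X$, so they also agree when $Y_i=-1$.

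Let $H=h_{tY}=\mathbb E[\nabla f(X)\mid Y]$. This vector always lies in the convex hull of $\nabla f(\mathcal C)$, so
$$\begin{aligned}
D\ \ge\ \mathbb E\langle H,\Gamma\rangle
&=\kappa\,\big(\mathbb E\langle H,Y\rangle-s\,\mathbb E\langle H,X\rangle\big)\\
&=\kappa\,\big(\mathbb E\langle\nabla f(X),Y\rangle-s\,\mathbb E\langle H,X\rangle\big)\\
&=\kappa s\ \mathbb E\langle\nabla f(X)-H,\ X\rangle\ =\ \kappa s\int C\,dm .
\end{aligned}\tag{7}$$
The four equalities follow by conditioning on $(X,Y)$, on $Y$, on $X$, and on $Y$, respectively.

Finally, $\mathbb E[\Gamma_1\mid\Gamma_1>u]\ge\mathbb E[\Gamma_1\mid\Gamma_1>0]=\sqrt{2/\pi}$, and $1/s=1+2/(e^{2t}-1)\le1+1/t$. Since $t\le\frac14$,
$$\frac1{\kappa s}\le\sqrt{\frac\pi2}\,\Big(2+\frac1t\Big)\le\sqrt{\frac\pi2}\cdot\frac{3}{2t}<\frac2t.\qquad\blacksquare$$

**Proof of Theorem B.** Take $m$ from Lemma 2. Since $C\ge0$, Markov's inequality shows that $C(\theta)\le D/(t\alpha)$ with $m$-probability at least $1-2\alpha$. Fix such a $\theta$. As $D=\alpha^4n$, we have
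$$\sqrt{nC(\theta)}\le\alpha n\sqrt{\alpha/t}.$$

The bound on $W_1$ is trivial if $\alpha>1$, because $W_1\le n$. Otherwise $t\ge\alpha/4$, and Lemma 1 gives $W_1(\nu_\theta,\xi_{a_\theta})\le\alpha n$.

The bound on $R$ is trivial if $L_2^{2/3}\alpha>\frac14$, because $R\le2n$. Otherwise $t=L_2^{2/3}\alpha$, and Lemma 1 gives
$$R(a_\theta)\le2L_2\cdot L_2^{-1/3}\alpha n+tn=3L_2^{2/3}\alpha n.\qquad\blacksquare$$

## 3. Remarks

**Sources of the ideas.** Decomposing a measure into its posteriors under a noisy channel is the viewpoint of the pinning lemma [Mon, RT], where the channel is an erasure channel, and of [EM], where it is Gaussian. The advantage of the binary symmetric channel here is that its posteriors are exactly tilts with $\|\theta\|_\infty=t$. Both support constraints in Theorem A then hold automatically.

The quantity $C(\theta)$ is the divergence of the vector field $\theta\mapsto h_\theta$. The principle that a vector field confined to a set of small Gaussian width has small divergence somewhere is Eldan's; see [E, Section 2.1] for the Gaussian setting. Computation (7) is a discrete form of this principle, with (6) in place of integration by parts. Related links between Gaussian width and Bayesian estimation appear in [Z].

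Identity (2) is standard and is central to both [CD] and [Aus]. The latter also uses the covariance $C$, on the cells of a partition. The coordinate-by-coordinate coupling is the classical one used by Marton [Mar], and (4) reproves the bound that [EG] takes from [E, Proposition 17].

**Eldan's structure theorem.** The two lemmas also give the conclusions of [E, Theorem 3] for every tilt size $0<t\le\frac14$. For $\lambda>1$, Markov's inequality yields
$$W_1(\nu_\theta,\xi_{a_\theta})\le\sqrt{\frac{\lambda nD}{2t}}\qquad\text{with $m$-probability at least }1-\frac1\lambda .$$
Writing $\operatorname{Ent}$ for Shannon entropy, the symmetry of mutual information and (5) yield
$$0\le\operatorname{Ent}(\nu)-\int\operatorname{Ent}(\nu_\theta)\,dm=\operatorname{Ent}(Y)-\operatorname{Ent}(Y\mid X)\le n\,(t\tanh t-\log\cosh t)\le t^2n .$$
The corresponding bounds in [E] are $16\sqrt{\lambda nD/t}$ and $2tn$, under the restriction $t<\frac18\big(\log(4n/D)\big)^{-1/2}$.
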